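\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BC{\mathbb C}\def\BZ{\mathbb Z}\def\BQ{\mathbb Q}\def\BT{\mathbb T}
\def\cV{\mathcal V}\def\cC{\mathcal C}\def\ep{\epsilon}
\DeclareMathOperator{\bond}{bond}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On limits of uniform tensor network states in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a ring, a limit of translation invariant tensor network states of bond dimension two can have unbounded bond dimension, the standard example being the $W$ state. We show that this separation disappears on square tori. The $W$ state on the $L\times L$ torus is the contraction of copies of a single tensor whose bond dimension is bounded independently of $L$. On $N\times M$ tori with $M\le N$ its bond dimension is bounded exactly when $\log N=O(M)$. More generally, on square tori every limit along a curve of tensors with boundedly many terms has an exact translation invariant representation at the cost of a constant factor. This answers, for square tori, a question of Christandl, Gesmundo, Stilck Fran\c ca and Werner on the power of their boundary ansatz. The entries of the tensor necessarily depend on $L$.
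\end{abstract}
\maketitle

\section{Introduction}

\subsection{Physical background}
A translation invariant state of a lattice system is commonly modeled by putting the same tensor at every site and contracting along the edges. Such states are called \emph{uniform}. On a ring they are the uniform \emph{matrix product states}, and on a two-dimensional lattice the uniform \emph{projected entangled pair states} (PEPS); see \cite{CPSV}. The cost of the description is the dimension of the space attached to an edge, the \emph{bond dimension}.

The uniform states of a given bond dimension need not form a closed set. States in the closure include single-particle excitations and projections to a fixed particle number. It has been proposed to include such limits in variational methods \cite{CLVW,CGFW}, so one would like to know how much is gained by doing so.

\subsection{Definitions and notation}
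Let $2\le M\le N$ and let $\BT=\BZ/N\times \BZ/M$. Each site $(x,y)$ is joined by an edge to $(x+1,y)$ and by an edge to $(x,y+1)$. There are $N$ columns and $M$ rows. For a finite alphabet $\Sigma$, a \emph{state} is a function $f:\Sigma^\BT\to\BC$, that is, an element of $(\BC^\Sigma)^{\otimes MN}$. A tensor $A\in\BC^\Sigma\otimes(\BC^D)^{\otimes 4}$ of bond dimension $D$ defines the state
$$
Z(A)(s)=\sum_c\prod_{v\in\BT}A^{s_v}_{c(v)}.
$$
Here $c$ runs over the colorings of the edges by $\{1,\dots,D\}$, and $c(v)$ lists the colors to the left of, to the right of, below and above $v$.

\begin{definition}
$\bond(f)$ is the least $D$ such that $f=Z(A)$ for some $A$ of bond dimension $D$. The \emph{border bond dimension} of $f$ is the least $D$ such that $f$ is a limit of such states.
\end{definition}

The tensor $A$ is the same at all sites. As in the one-dimensional problem, it may depend on the size of the lattice.

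\begin{example}
Let $\Sigma=\{0,1\}$, and let $W(s)$ be $1$ if exactly one $s_v$ equals $1$, and $0$ otherwise. Then
$$
W=\lim_{\ep\to0}\ep^{-1}\big((e_0+\ep e_1)^{\otimes MN}-e_0^{\otimes MN}\big),
$$
so $W$ has border bond dimension at most two. The direct representation, a sum over the position of the $1$, has bond dimension $MN$.
\end{example}

\subsection{The separation question}
P\'erez-Garc\'ia, Verstraete, Wolf and Cirac \cite{PVWC} conjectured that on a ring of length $N$ the $W$ state needs bond dimension at least of order $N^{1/3}$. Unboundedness follows from the quantum Wielandt inequality \cite{SPWC}, and \cite{MS} gives $\Omega(N^{1/(3+\delta)})$ for every $\delta>0$. See \cite{KSB} for upper bounds and \cite{FL} for an extension to Dicke states.

Christandl, Gesmundo, Stilck Fran\c ca and Werner \cite{CGFW} introduced an ansatz class consisting of the coefficients of $Z(A(\ep))$, where $A(\ep)$ is a polynomial of bounded degree. They note that it covers all the boundary states known to them, and they ask how large a saving in bond dimension it can give. For uniform states on rings they show the saving is unbounded. For PEPS this leaves the following question.

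\smallskip
\emph{Does the unbounded separation persist in two dimensions? In particular, does $\bond(W)$ grow with $L$ on the $L\times L$ torus?}
\smallskip

Two general upper bounds were available. Interpolation \cite{Bini,CLVW} multiplies the bond dimension by a factor of order $L^2$. A path construction in \cite{CGFW} multiplies it by $a+1$ for the coefficient of $\ep^a$, and is not translation invariant. We show that the answer to the question is no.

\begin{theorem}\label{wthm}
There is an absolute constant $C$ such that on every torus with $2\le M\le N$,
$$
(N/4)^{1/(4M)}\le \bond(W)\le C\,N^{1/M}.
$$
Thus $\bond(W)$ is bounded on a family of tori if and only if $\log N=O(M)$. In particular it is bounded on square tori.
\end{theorem}

\begin{theorem}\label{limthm}
For every $t$ there is a constant $C_t$ with the following property. Let $A_1,\dots,A_t$ be tensors of bond dimension $D$, let $w_1,\dots,w_t\in\BZ$, and put $A(\ep)=\sum_i\ep^{w_i}A_i$. On every square torus, every coefficient $T$ of the Laurent polynomial $Z(A(\ep))$ satisfies
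$$\bond(T)\le C_tD.$$
In particular this holds for every limit $T=\lim_{\ep\to 0}\ep^{-a}Z(A(\ep))$.
\end{theorem}

The constant does not depend on $L$, on $a$, on the exponents $w_i$ or on $\Sigma$. The theorem applies to tangent vectors, to all Dicke states, to projections to any particle number, and to the whole uniform ansatz class of \cite{CGFW}. It does not treat curves whose number of terms grows with $L$; see Remark \ref{open}. We have not tried to make the constants small.

\subsection*{Notation}
For a statement $P$, $[P]$ is $1$ if $P$ holds and $0$ otherwise. For $Y\subset\BZ/M$, $Y+j$ is its translate. The $2$-adic valuation is denoted by $\nu$.

\subsection{Connections to tiling problems}
A uniform PEPS is a set of Wang tiles with complex weights, and Theorem \ref{wthm} asks for tiles that mark exactly one site of a torus. Gottesman and Irani \cite{GI} use diagonal signals to force marked lines to be equally spaced. When $L$ is prime only one line survives, so for prime $L$ the boundedness of $\bond(W)$ is implicit in their work. We borrow their use of diagonals. For composite $L$ the difficulty is to remove every shorter period. Unweighted tiles cannot do this, since a tiling of a small torus lifts to its covers.

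We remove these periods by cancellation. Two roots of unity ensure that the period is divisible by the two largest primes dividing $L$. The period is then long enough to hold a test for each of the remaining primes. The proof of Theorem \ref{limthm} also uses a $2$-adic hierarchy in the style of Robinson \cite{Rob}, which carries an adder like the familiar H-tree.

\section{Local rules}

We build states from a few operations.

\begin{proposition}\label{ops}
Let $f,g$ be states on $\BT$.
\begin{enumerate}
\item $\bond(fg)\le\bond(f)\bond(g)$ for the pointwise product, and $\bond(\lambda f+\mu g)\le \bond(f)+\bond(g)$ for $\lambda,\mu\in\BC$.
\item If $f$ has alphabet $\Sigma\times\Sigma'$, the state $s\mapsto\sum_{s'}f(s,s')$ has bond dimension at most $\bond(f)$. Adjoining a factor to the alphabet, on which $f$ does not depend, does not raise $\bond(f)$.
\item If $f(s)=\prod_v\phi(s\text{ on the }3\times3\text{ square centered at }v)$ for a function $\phi$, then $\bond(f)\le|\Sigma|^9$.
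\item If $f(s)=\prod_x\tr\big(B(s_{x,1})\cdots B(s_{x,M})\big)$ for $q\times q$ matrices $B(\sigma)$, then $\bond(f)\le q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the product, use pairs of colors. A scalar is absorbed by multiplying the tensor by an $MN$-th root of it. For a sum, use two disjoint sets of colors and let the tensor vanish unless all four colors lie in the same set; the torus is connected. For (2), sum the tensor over $\Sigma'$, or let it ignore the new factor.

For (3), each site guesses a $3\times 3$ word with the correct center and writes it on its right and upper edges. It checks that the word agrees on the overlaps with those on its left and lower edges, and contributes $\phi$ of the word. Only the correct guesses survive. For (4), the vertical edges carry the matrix indices and the horizontal edges have one color.
\end{proof}

Call a family of states \emph{cheap} if its alphabets and bond dimensions are bounded independently of $M,N$. The entries of the tensors may vary arbitrarily within the family. A \emph{layer} is a factor of the alphabet, and a \emph{local rule} is a condition on $3\times 3$ squares. By Proposition \ref{ops} we may introduce boundedly many layers of bounded size, impose local rules, multiply by cheap states, and sum over layers. We use the following conventions.

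A set of rows, or a set of columns, is a layer of bits that is constant along rows, or along columns. The condition that some site carries a given letter is cheap, since it is $1$ minus a product. A layer is \emph{determined} if exactly one choice of it obeys the rules, whenever the factors already present are nonzero. Summing over such a layer changes nothing. For instance, the run of a deterministic finite automaton along a line, started at a marked site, is a determined layer. The automaton may read the neighboring lines too.

\section{Marking a row}

\begin{proposition}\label{row}
As a function of a set of rows $Y\subset \BZ/M$, the state $[\,|Y|=1\,]$ is cheap.
\end{proposition}

\begin{proof}
Write $k=|Y|$. We construct cheap states $F_1(Y)$ and $F_2(Y)$ whose product vanishes unless $k=1$, and is a nonzero constant when $k=1$.

\smallskip
\emph{Two primes.} Let $p_1>p_2$ be the two largest primes dividing $M$. If $M$ is a prime power, let $p_1=p_2$ be its prime. Let $\zeta_i$ be a primitive $p_i$-th root of unity and choose $\rho$ with $\rho^M=-1$. In each column, put $\diag(1,\rho\zeta_i)$ at the rows of $Y$ and $\diag(1,\rho)$ at the other rows. The trace of the product is $1-\zeta_i^k$. So
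$$
F_1(Y)=\big((1-\zeta_1^k)(1-\zeta_2^k)\big)^N
$$
is cheap. It vanishes exactly when $p_1$ or $p_2$ divides $k$, and in particular when $Y=\emptyset$. From now on assume $F_1(Y)\neq0$.

\smallskip
\emph{Bands.} A \emph{band} is an interval of $m$ consecutive columns such that
$$
(Y+j)\cap Y=\emptyset\quad(0<j<m),\qquad Y+m=Y.
$$
A \emph{banding} is a nonempty collection of disjoint bands. If there is a band, consecutive elements of $Y$ differ by exactly $m$, so $M=mk$. Conversely, an equally spaced $Y$ has a banding, because $m\le M\le N$.

Bandings are described by local rules. Label each column as inside or outside, and give inside columns two flags, ``first'' and ``last''. Require that column $x$ be inside and not last if and only if column $x+1$ is inside and not first. Add a layer of subsets $S_x\subset\BZ/M$, empty in outside columns. In inside columns require
$$
S_x=\begin{cases}Y+1&x\text{ first},\\ S_{x-1}+1&\text{otherwise},\end{cases}
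\qquad
\begin{cases}S_x=Y&x\text{ last},\\ S_x\cap Y=\emptyset&\text{otherwise}.\end{cases}
$$
Finally require that some column be first. The valid choices of these layers correspond bijectively to the bandings, and $S_x=Y+j$ in the $j$-th column of a band. Since $p_1\nmid k$, we have $p_1\mid m$, so $m\geq2$.

\smallskip
\emph{Blocks.} We cut each band into blocks of widths $2,3,4,\dots$. Give its $j$-th column a pair $(u_j,v_j)$, where $(u_1,v_1)=(1,2)$ and
$$
(u_{j+1},v_{j+1})=\begin{cases}(u_j+1,v_j)&u_j<v_j,\\ (1,v_j+1)&u_j=v_j.\end{cases}
$$
Then $1\le u_j\le v_j\le\max(2,j)\le m$. Store the pair as the two subsets $Y+u_j-1$ and $Y+v_j-1$ of the column. They are equal if $u_j=v_j$ and disjoint otherwise, so a flag for the column recording which case holds can be checked site by site. Given the flag, the recursion is a local rule. Hence these layers are determined.

Cut after the $j$-th column if $j=m$, or if $u_j=v_j$ and $j\ne m-1$. The equality $u_j=v_j$ holds exactly at $j=r(r+1)/2-1$ for $r\ge2$. Therefore:
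\begin{equation}\label{blocks}
\begin{gathered}
\text{every block has width at least }2,\text{ and}\\
\text{a block of width }r\geq2\text{ occurs if }r(r+1)/2+1\le m.
\end{gathered}
\end{equation}

\smallskip
\emph{Wires.} Put $(h_1,h_2,h_3)=(2,-1,-1)$ and choose $\eta_i$ with $\eta_i^M=h_i$. Set
$$
\tau(j)=h_1^j+h_2^j+h_3^j=2^j+2(-1)^j.
$$
Then $\tau(1)=0$, and $\tau(j)>0$ for $j\ge2$.

Give each site of each block a label $i\in\{1,2,3\}$ and the weight $\eta_i$. Outside sites get a fixed label and weight $1$. Within a block, require the word in row $y+1$ to equal the word in row $y$ if $y\notin Y$, and to be its cyclic shift by one place if $y\in Y$. This is local, once a determined layer repeats the first letter of each word across the block.

Consider a block of width $r$ and put $g=\gcd(r,k)$. A valid labeling is specified by its word in one row, which must be invariant under the shift by $k$ places. Such a word has $g$ free letters, each repeated $r/g$ times. All $M$ rows contain the same multiset of letters. So the labelings of the block have total weight
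\begin{equation}\label{wire}
\tau(r/g)^g .
\end{equation}
Let $F_2(Y)$ be the sum over all the layers introduced after $F_1$. It is cheap, and it is the sum over bandings of the product of \eqref{wire} over all blocks.

\smallskip
\emph{Conclusion.} If $k=1$, bandings exist and every factor \eqref{wire} is $\tau(r)>0$. So $F_1F_2$ is nonzero, and by translation invariance it does not depend on the row.

Let $k>1$. If there is no banding then $F_2=0$. Otherwise $M=mk$. Take a prime $p\mid k$. It divides $M$ and differs from $p_1,p_2$, so $p<p_2<p_1$. Both $p_1$ and $p_2$ divide $m$, whence $m\ge(p+1)(p+2)$. By \eqref{blocks}, every band has a block of width $p$, and this block contributes $\tau(1)^p=0$. So $F_2=0$ again. Rescaling $F_1F_2$ completes the proof.
\end{proof}

Once one row is marked, any other can be addressed.

\begin{proposition}\label{pointer}
The states $[\,|Y|=1\text{ and }Y'=Y+b\,]$, for $0\le b<M$, form a cheap family.
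\end{proposition}

\begin{proof}
By Proposition \ref{row} we may assume $|Y|=1$ and $Y'=Y+\beta$ with $0\le\beta<M$. Sum over a new banding for $Y$. Its bands have width $M$. Give the $j$-th column of each band the weight
$$
\big(1-2^{\beta-b-j}\big)^2\big(1-2^{\beta-b+j}\big)^2 .
$$
This is cheap by Proposition \ref{ops}(4). Indeed, automata reading $Y$, $Y'$ and $S_x=Y+j$ can shade $\beta$ sites of the column in one layer and $j$ sites in another. Then $1-2^{\beta-b\pm j}$ is the trace of a product of matrices $\diag(1,\gamma_y)$, with the constant $-2^{-b}$ inserted at the row $Y$. In outside columns use $\diag(1,0)$.

If $\beta\ne b$, the column $j=|\beta-b|$ of each band has weight zero. If $\beta=b$, all the weights are positive and the sum does not depend on $Y$. Now rescale.
\end{proof}

\section{The $W$ state}

\begin{proof}[Proof of the upper bound in Theorem \ref{wthm}]
Let $\kappa=\lceil(\log_2N)/M\rceil$ and $K=2^\kappa$, so that $K^M\ge N$ and $K<2N^{1/M}$. Let $H$ be the largest power of $2$ with $H\le N-1$. Then $H\geq N/2$, and we may write $H=2^eK^b$ with $0\le e<\kappa$ and $0\le b<M$. Mark rows $Y$ and $Y'=Y+b$ by Proposition \ref{pointer}, and let $X$ be a set of columns.

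We define one further network. Its horizontal edges carry digits in $\{0,\dots,K-1\}$. The edges entering column $x$ from the left, read upwards from the row $Y$, spell an integer $0\le c_x<K^M$ in base $K$, least significant digit first. Require
$$
c_{x+1}=c_x+1\quad\text{if }x\notin X,\qquad\quad
c_x\ge H\text{ and }c_{x+1}=0\quad\text{if }x\in X.
$$
The inequality $c_x\geq H$ says that the digit in the row $Y'$ is at least $2^e$ or that a later digit is nonzero. So both conditions are checked by a deterministic automaton with boundedly many states, running up the column on the vertical edges. This network has bond dimension $O(K)$.

If $X=\emptyset$ there is no solution, since $c_x$ cannot increase all the way around the torus. Otherwise, cyclically consecutive columns of $X$ are at distance at least $H+1>N/2$, so $|X|=1$. In that case there is exactly one solution, because $H\le N-1<K^M$.

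Hence $[\,|X|=|Y|=1\,]$ has bond dimension $O(K)$. Impose the local rule $s_{x,y}=[x\in X][y\in Y]$ and sum over $X$ and $Y$ to obtain $W$.
\end{proof}

The lower bound reduces to the ring. The next lemma is known with a better exponent \cite{PVWC,MS}. We include a direct proof, as any power of $N$ suffices here.

\begin{lemma}\label{ring}
Let $P,Q$ be complex $n\times n$ matrices. Suppose a word of length $N$ in $P,Q$ has trace $1$ when it contains one $Q$, and trace $0$ when it contains more than one. Then $N<4n^4$.
\end{lemma}

\begin{proof}
Suppose $N\ge4n^4$, so that $N\geq(n^2+1)(n^2+n)$. Let $E$ be the image of $P^n$ and $\pi$ the projection to $E$ along $\ker P^n$. The restriction $P_*=P|_E$ is invertible, and $P^i=P_*^i\pi$ for $i\ge n$. For $j\in\BZ$ put
$$
G_j=P_*^{\,j}\,(\pi Q|_E)\,P_*^{-j-1}.
$$
Consider a word with its $Q$'s at positions $0\le j_1<\dots<j_s<N$, cyclically separated by at least $n$ letters $P$. Its trace is $\tr(G_{j_1}\cdots G_{j_s}P_*^N)$. In particular $\tr(G_0P_*^N)=1$.

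Let $\cV$ be the span of all the $G_j$. Conjugation by $P_*$ is an invertible operator on $\End(E)$ that sends $G_j$ to $G_{j+1}$. By Cayley--Hamilton, any $n^2$ consecutive $G_j$ span $\cV$. For $s\le n^2+1$ we can fit $s$ intervals of length $n^2$ into the word, each followed by a gap of length $n$. Choosing $j_i$ in the $i$-th interval gives
$$
\tr(\cV^sP_*^N)=0\qquad(2\le s\le n^2+1).
$$

Let $\cC=\sum_{s\geq1}\cV^s$. The spaces $U_1=0$, $U_{i+1}=\cV^2+\cV U_i$ increase strictly until they stabilize. So $\cC^2=U_{n^2+1}$, and $\tr(\cC^2P_*^N)=0$.

Let $J$ be the radical of the algebra $\cC$. Since $\cC/J$ is semisimple, $\cC=\cC^2+J$. Conjugation by $P_*$ preserves $\cC$ and hence the nilpotent ideal $J$. So every element of $JP_*^N$ is nilpotent and has trace zero. Thus $\tr(\cC P_*^N)=0$, contradicting $\tr(G_0P_*^N)=1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{wthm}]
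Let $W=Z(A)$ with $A$ of bond dimension $D$. Contracting the vertical edges of a column with given letters yields a $D^M\times D^M$ matrix. Let $P$ be the matrix of the all-zero column, and $Q$ that of the column with a single $1$ in a fixed row. Lemma \ref{ring} gives $N<4D^{4M}$.
\end{proof}

\section{Limits along curves}

In this section $M=N=L$. For $\iota\in\{1,\dots,t\}^\BT$, let $n(\iota)\in\BZ^t$ record how often each letter occurs.

\begin{proposition}\label{affine}
For every $t$ there is a constant $C_t$ such that, for every $L\geq 2$ and every affine subspace $\Lambda\subset\BQ^t$, the state $h_\Lambda(\iota)=[\,n(\iota)\in\Lambda\,]$ satisfies $\bond(h_\Lambda)\le C_t$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{limthm}, assuming Proposition \ref{affine}]
Let $g(s,\iota)$ be the contraction with the tensor $A_{\iota_v}$ at the site $v$. As a state on the alphabet $\Sigma\times\{1,\dots,t\}$ it has $\bond(g)\le D$. The coefficient of $\ep^a$ in $Z(A(\ep))(s)$ is
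$$
\sum_\iota g(s,\iota)\,\Big[\sum_iw_i\,n_i(\iota)=a\Big].
$$
Apply Propositions \ref{ops} and \ref{affine}.
\end{proof}

To prove Proposition \ref{affine} we do arithmetic on the torus. Mark one row and one column, using Proposition \ref{row} and its transpose. Taking them as $y=1$ and $x=1$ identifies $\BT$ with the square $\{1,\dots,L\}^2$. Local rules can now recognize the sides of the square, and the diagonal $x=y$ is a determined layer.

A \emph{register} is a layer of digits $d_x\in\{0,1,2,3\}$, constant along columns. Its value is $\sum_xd_x4^{x-1}\in\BZ/4^L$. We say a quantity can be \emph{computed} if it can be written in a register using boundedly many determined layers of bounded size.

Sums and differences of registers can be computed by an automaton along the rows. Products can be computed by long multiplication. Row $y$ holds $4^{y-1}$ times the first factor, and also the $y$-th partial sum. The $y$-th digit of the second factor is read at $(y,y)$ and repeated along row $y$. An automaton checks each row against the one below, and the top row gives the result.

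\begin{lemma}\label{count}
The number of $1$'s in a layer of bits can be computed.
\end{lemma}

\begin{proof}
We first show that $\sigma(x,y)=\operatorname{sign}(\nu(x)-\nu(y))$ is a determined layer. Read rows from the left, and columns and diagonals from below. Then $\sigma$ obeys three rules:
\begin{enumerate}
\item After deleting the letters $-$, each row reads $0,+,0,+,\dots$.
\item After deleting the letters $+$, each column reads $0,-,0,-,\dots$.
\item After deleting the letters $0$, the diagonal $x-y=d$ reads $+,-,+,\dots$ if $d\ge0$, and $-,+,-,\dots$ if $d<0$.
\end{enumerate}
The first two are immediate. For the third with $d>0$, note that $\sigma(d+y,y)$ is $0$, $+$ or $-$ according as $\nu(y)$ is less than, equal to or greater than $\nu(d)$. The case $d<0$ is symmetric, and for $d=0$ all letters are $0$. Each rule is checked by a two-state automaton.

Suppose two layers obey the rules, and take a site where they differ with $x+y$ minimal. The three automata reach it in the same states for both layers. But rule (1) never allows both $0$ and $+$, rule (2) never allows both $0$ and $-$, and rule (3) never allows both $+$ and $-$. This is a contradiction, so $\sigma$ is determined. The sites with $\nu(y)=\nu(x)+1$ are then determined too, since they are the first, third, fifth, \dots\ letters $-$ of their columns.

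Now let a counter travel rightwards along each row and upwards along each column, starting from $0$. A unit in row $y$ is worth $4^{\nu(y)}$, and a unit in column $x$ is worth $2\cdot4^{\nu(x)}$. At the site $(x,y)$ do the following, in order.
\begin{itemize}
\item If $y$ is odd, add to the row counter the bit at $(x,y)$ and, if $y<L$, the bit at $(x,y+1)$.
\item If $\nu(y)=\nu(x)$, replace the row counter $\alpha$ by $\alpha\bmod2$ and add $\lfloor \alpha/2\rfloor$ to the column counter.
\item If $\nu(y)=\nu(x)+1$, replace the column counter $\alpha$ by $\alpha\bmod 2$ and add $\lfloor \alpha/2\rfloor$ to the row counter.
\end{itemize}
Each bit is added once, and the two kinds of transfer preserve the total worth.

No counter exceeds $5$. An odd row is reduced modulo $2$ at every odd $x$, and gains at most $4$ between reductions. A row with $\nu(y)=i\geq1$ receives transfers where $\nu(x)=i-1$ and is reduced where $\nu(x)=i$. A column with $\nu(x)=i$ receives transfers where $\nu(y)=i$ and is reduced where $\nu(y)=i+1$. In both cases at most two transfers arrive in any stretch without a reduction. By induction on $x+y$, each counter is at most $1+2+2=5$ and each transfer is at most $2$. So the counters form determined layers of bounded size.

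Let $\alpha_y$ and $\alpha'_x$ be the final values in row $y$ and column $x$. The number of $1$'s is
$$
\sum_{y=1}^L4^{\nu(y)}(\alpha_y+2\alpha'_y).
$$
Repeat $\alpha_y$ along row $y$ and $\alpha'_y$ along column $y$. They meet at $(y,y)$, and from there $\alpha_y+2\alpha_y'\le15$ is repeated along row $y$. In another layer let row $y$ hold the binary expansion of $y$, obtained by adding $1$ to the row below. Its lowest nonzero bit marks the column $\nu(y)+1$. In a last layer let row $y$ hold, in base $4$, the sum of the first $y$ terms above. An automaton checks each row against the one below, and the top row gives the count.
\end{proof}

\begin{proof}[Proof of Proposition \ref{affine}]
We may assume $4^L>(t+1)!\,L^{2t+2}$. For the finitely many other $L$, $h_\Lambda$ is a symmetric tensor in a space of bounded dimension. It is then a linear combination of boundedly many tensor powers of vectors, each of bond dimension one.

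Any prescribed integer $0\le b<L$ can be placed in a register at bounded cost: mark the row $b+1$ by Proposition \ref{pointer}, and count the sites of the first column below it. Counting the whole first column gives $L$. One multiplication and one addition then give any prescribed integer in $\{0,\dots,L^2\}$. By Lemma \ref{count}, the entries of $n=n(\iota)$ can be computed as well.

Let $\Omega=\Lambda\cap\{0,\dots,L^2\}^t$. If $\Omega$ is empty then $h_\Lambda=0$. Otherwise choose affinely independent points $n^{0},\dots,n^{q}\in\Omega$, with $q\le t$, whose affine span contains $\Omega$. This span lies in $\Lambda$, and $n\in\{0,\dots,L^2\}^t$. So $n\in\Lambda$ if and only if all minors of size $q+2$ vanish in the matrix with rows
$$
(1,n^0),\ \dots,\ (1,n^q),\ (1,n).
$$
Place the entries in registers and compute these minors. The number of operations is bounded in terms of $t$. Each minor has absolute value at most $(t+1)!\,L^{2t+2}<4^L$, so it vanishes if and only if its register is zero, which is a local rule.

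Summing over all auxiliary layers, including the $L^2$ choices of the marked row and column, gives $L^2h_\Lambda$.
\end{proof}

\begin{remark}
The same argument applies when the tensors $A_i$ vary from site to site, giving a site-dependent representation of bond dimension $C_tD$. So on square tori the saving from the ansatz class of \cite{CGFW} is bounded in terms of the local degree alone, with or without translation invariance.
\end{remark}

\begin{remark}\label{open}
For fixed $D$ and $\Sigma$, Theorem \ref{limthm} covers every limit along a one-parameter subgroup of $GL(\BC^\Sigma\otimes(\BC^D)^{\otimes4})$, since such a curve has at most $|\Sigma|D^4$ terms. It also covers every limit of bounded order $a$ along a power series, since the terms above degree $a$ may be dropped. We do not know whether \emph{all} states of border bond dimension $D$ on square tori have bond dimension bounded in terms of $D$ and $\Sigma$.
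\end{remark}

\section{An arithmetic perspective}

The tensor of Theorem \ref{wthm} depends on $L$ through finitely many complex numbers. Some such dependence is unavoidable, whatever the bond dimension. The reason is the necklace proof of Fermat's little theorem.

\begin{proposition}
Suppose $Z(A)=\lambda W$ with $\lambda\ne0$ on the $m\times m$ torus. Then for all but finitely many primes $p$, $Z(A)$ is not a multiple of $W$ on the $pm\times pm$ torus. In particular, no single tensor gives a nonzero multiple of $W$ on all large square tori.
\end{proposition}

\begin{proof}
Let $R\subset\BC$ be the ring generated by $\lambda^{-1}$ and the entries of $A$. By the Nullstellensatz, $R$ admits a homomorphism to a number field. As $R$ is finitely generated, only finitely many primes are units in $R$. Let $p$ be any other prime.

On the $pm\times pm$ torus let $s$ have its $1$'s at the $p^2$ sites $(mi,mj)$. The group of translations by multiples of $m$ has order $p^2$, and it permutes the edge colorings without changing their weights. Orbits with more than one element contribute multiples of $p$. The fixed colorings are the lifts of colorings of the $m\times m$ torus, and lifting raises the weight to the power $p^2$. Hence
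$$
Z(A)(s)\equiv\lambda^{p^2}\pmod{pR}.
$$
The right side is a unit and $p$ is not, so $Z(A)(s)\neq0$. But $W(s)=0$.
\end{proof}

This also explains the shape of the proof of Proposition \ref{row}. If the entries are algebraic integers, each prime dividing $L$ imposes a congruence of this kind. A bounded number of them can be met by choosing roots of unity. The others have to be met by the tiles themselves, and this is what the blocks of prime width do.

\section{Seams and higher dimensions}

Propositions \ref{row} and \ref{pointer} make several other networks uniform.

\begin{example}
Divide the $L\times L$ square into rectangles by at most $q$ horizontal and $q$ vertical lines, in any positions. Place one tensor of bond dimension $D$ throughout each rectangle, and contract on the torus. The sum of all translates of the resulting state has $\bond\le C'_qD$, with $C'_q$ depending only on $q$. Indeed, mark an origin, address the lines by Proposition \ref{pointer}, and let automata tell each site which rectangle contains it.

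If the state is already translation invariant, the bound holds for the state itself. This includes translation invariant states given by a uniform bulk tensor together with uniform boundary tensors, or with uniform matrix product operators inserted along the two cycles of the torus.
\end{example}

\begin{example}
On $(\BZ/L)^d$ with $d\ge2$, the bond dimension of $W$ is bounded in terms of $d$. For each direction $i$, take a set $X_i$ of coordinate hyperplanes orthogonal to it. Place the network of Proposition \ref{row} for $X_i$ in every coordinate plane with directions $i$ and $i+1$ modulo $d$. The product of these networks is $\prod_i[\,|X_i|=1\,]$. Put the letter $1$ where the marked hyperplanes meet, and sum over the $X_i$.
\end{example}

\begin{example}
Not every translation invariant PEPS can be made uniform at bounded cost. For $1\le j<L/2$, let $f_j$ be the sum of the configurations whose $1$'s fill exactly two columns at cyclic distance $j$. Every $f=\sum_j\lambda_jf_j$ has a site-dependent representation of bounded bond dimension. Automata along the rows check that there are two filled columns $x_1<x_2$. A diagonal started at $(x_1,1)$ meets the second one in row $x_2-x_1+1$, where the tensor inserts the required coefficient.

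These states form a space of dimension $\lceil L/2\rceil-1$, while the uniform states of bond dimension $D$ form a family of dimension at most $2D^4$. So a general $f$ has $\bond(f)=\Omega(L^{1/4})$, and its border bond dimension obeys the same bound.
\end{example}

\end{document}
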